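# Multi-Product Dynamic Pricing with Limited Supply and Arbitrary Valuations

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller with $B$ units of each of $d$ products posts prices to $T$ buyers and sees only what they buy. The buyers' valuations over bundles are drawn independently from an unknown distribution. For one product, the optimal regret is known to be $\tilde\Theta(B^{2/3})$. For several products, known guarantees either assume a regular demand function or compete only with a finite list of prices. Removing these restrictions was left open by Badanidiyuru, Kleinberg and Slivkins (FOCS 2013).

We give an algorithm with regret $O(d^3B^{(d+1)/(d+2)}\log T)$ against the best dynamic policy with unrestricted prices. It allows arbitrary valuations, over divisible or indivisible goods. We prove a lower bound with the same exponent, for every $d$ and every $B\le T$. The algorithm plays a repeated Lagrangian game in which the primal player chooses *supply curves* rather than prices.

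We also bound the error of any fixed price grid. For unit-demand buyers, we show that regret $\tilde O(T^{3/4})$ is achievable for every fixed $d$.

## 1 Introduction

Selling a limited inventory under unknown demand is a basic problem in revenue management and online learning. Each experiment with prices uses up time and, if it leads to a sale, also stock. The single-product problem is well understood (Kleinberg and Leighton, 2003; Besbes and Zeevi, 2009; Babaioff et al., 2015; Badanidiyuru et al., 2018).

This paper concerns several products. In each round, the seller posts a vector $p$ of per-unit prices. A random buyer purchases a bundle $x\in[0,1]^d$ that maximizes her value minus $p\cdot x$. The seller observes $x$ and collects $p\cdot x$. For example, a cloud provider prices processors, memory and bandwidth, and its customers may treat these as substitutes or as complements.

Once the prices are restricted to a finite list, this is an instance of *bandits with knapsacks* (BwK), which Badanidiyuru et al. (2018) solved optimally. They bounded the cost of the restriction for one product and left several products open; see also Slivkins (2019, Chapter 10). The guarantees we know for unrestricted prices assume at least that expected demand is Lipschitz in the prices. This assumption fails even when all buyers are identical.

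**Hardness of the problem.** With one product, rounding a price down loses no customers. With two, it can lose most of the revenue. Suppose a buyer wants a single item, and values the products at $0.9$ and $0.2$. At prices $(0.89,0.2)$ she buys the first. At prices $(0.89,0.18)$ she buys the second.

Limited supply adds another difficulty. If the first product is scarce, the seller may *want* some buyers to switch. So the safe direction for rounding depends on the shadow prices of the inventory, which are unknown.

**Algorithmic contributions.** Our main result (Theorem 4.3) is an algorithm whose revenue satisfies

$$\mathrm{OPT}-\mathbb E[\mathrm{REW}]\le O\big(d^3\,B^{(d+1)/(d+2)}\log (2T)\big).$$

The only condition on valuations is a normalization: nobody buys a product priced above $1$. The running time is polynomial in $T$ and $d$. Theorem 6.1 gives a lower bound $c_dB^{(d+1)/(d+2)}$. Thus, for every fixed $d$, the minimax regret is determined up to a factor $\log T$.

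We build on the main idea of Immorlica, Sankararaman, Schapire and Slivkins (2022). They solve a budgeted problem by a repeated zero-sum game, in which one learner chooses arms, another prices the resources, and the payoff is the Lagrange function. Their pricing example has finitely many arms. Our task is to find a small set of arms that represents all prices.

We use linear supply curves as arms. Expected demand may jump as a function of the price, but the point where demand meets a supply curve moves in a Lipschitz way when the curve is shifted. A grid of curves therefore approximates every price together with its demand. The seller does not know these meeting points. Each is learned in a second, inner Lagrangian game, in which the buyers themselves act as the primal player.

We obtain two further results.

- Any price grid of spacing $\varepsilon$ loses at most $3d\sqrt\varepsilon\,B$ (Theorem 5.1). This answers the discretization question in its original form.
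- Unit-demand buyers with arbitrarily correlated values admit regret $O(T^{3/4}\log^{d+1}T)$ for every fixed $d$ (Theorem 5.2).

**Discussion.** The lower bound uses divisible goods. It shows that the exponent is optimal for the general model, and Theorem 5.2 shows that special bundle sets can be easier. We do not determine the exponent for every bundle set.

**Benchmarks.** $\mathrm{OPT}$ is the fluid benchmark, which dominates every dynamic policy that knows the buyer distribution. The lower bound holds even against the best fixed price vector.

## 2 Related work

Multi-product pricing under inventory constraints goes back to Gallego and van Ryzin (1997). Besbes and Zeevi (2012) introduced the version with unknown demand and obtained regret exponent $(d+2)/(d+3)$ for Lipschitz demand. Under that assumption, a grid combined with a BwK algorithm gives $(d+1)/(d+2)$. Smoothness and concavity allow faster rates (Chen and Shi, 2023; Miao and Wang, 2021). These papers place conditions on the demand function. We use only the fact that it comes from utility maximization. Recent work on posted prices for general requests (Ghuge et al., 2025; Teng and Wang, 2026) maximizes welfare rather than revenue.

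Our outer game and its two-case analysis follow Immorlica et al. (2022).¹ Pairing optimistic estimates with an online dual algorithm is due to Agrawal and Devanur (2014). Roth et al. (2016, 2017) adjust prices by dual gradient steps to induce a target bundle, under strong concavity assumptions on the valuations. Our inner game is a regularized version of their procedure.

The Lipschitz parametrization of a monotone relation is due to Minty (1962). The closest use of it that we know is in contract design, where there are no supply constraints. There, Zhu et al. (2023) left a gap in the regret exponent, and Ai et al. (2026) close it through a Lipschitz parametrization of the agent's response. Here we combine such a parametrization with hard inventory constraints, and make the regret scale with $B$ rather than $T$.

The discounting step in Theorem 5.1 adapts an argument attributed to Nisan (see Chawla et al., 2007). Theorem 5.2 uses the fact that a multivariate distribution function can be learned from $\tilde O(\varepsilon^{-3})$ one-bit queries, due to Castiglioni et al. (2026). We include a proof of the version we need.²

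¹ The source file of that paper contains commented-out remarks that announce a pricing application and suggest discretizing only the primal player's problem. The paper has no such theorem or proof. Theorem 5.1 is in the spirit of that suggestion.

² Ai et al. (2026) and Castiglioni et al. (2026) are cited from memory of their abstracts. No proof below relies on them.

## 3 Preliminaries

Vector inequalities, the positive part $[y]_+$, and the minimum $p\wedge\mathbf 1$ are coordinatewise. The norm $\|\cdot\|$ is Euclidean. Unless stated otherwise, $O(\cdot)$ hides absolute constants.

**The model.** There are $T$ rounds and $d$ products, each with supply $B\in[1,T]$. Write $\rho=B/T$. The set of bundles $X\subseteq[0,1]^d$ contains $0$. In each round, a valuation $v:X\to\mathbb R$ with $v(0)=0$ is drawn independently from an unknown distribution.

The seller posts $p\ge0$ without seeing $v$. The buyer purchases a bundle $x(v,p)$ that maximizes $v(x)-p\cdot x$. We assume that a maximizer exists, and that ties are broken by an arbitrary fixed measurable rule. Prices are normalized as follows:

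$$\text{if } p_i>1,\text{ then every maximizer has }x_i=0. \tag{N}$$

Thus a price above $1$ withdraws a product. The seller may offer a product only while at least one unit of it remains. The total revenue is denoted $\mathrm{REW}$.

**The law of demand.** Define the expected demand and the expected utility by

$$D(p)=\mathbb E_v[x(v,p)],\qquad U(p)=\mathbb E_v\Big[\max_{x\in X}\,v(x)-p\cdot x\Big].$$

The function $U$ is convex, nonincreasing and Lipschitz. By (N), it does not depend on $p_i$ in the range $p_i>1$. By continuity, $U(p)=U(p\wedge\mathbf 1)$.

Call $(p,x)$, with $p\ge0$, a *demand pair* if

$$U(q)\ge U(p)-x\cdot(q-p)\qquad\text{for all }q\ge0 .$$

The pair $(p,D(p))$ is a demand pair, because at prices $q$ each buyer could keep the bundle she chose at $p$. By (N), $(p\wedge\mathbf 1,D(p))$ is also a demand pair, and it has the same revenue. Adding the defining inequalities of two demand pairs gives

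$$(p-p')\cdot(x-x')\le0. \tag{1}$$

**Benchmarks.** Call a distribution over price vectors *feasible* if $\mathbb E[D(p)]\le\rho\mathbf 1$. Let

$$\mathrm{OPT}=T\cdot\sup\{\mathbb E[p\cdot D(p)]:\ \text{the distribution of $p$ is feasible}\}.$$

For any policy, the price vector in a uniformly random round has a feasible distribution. Hence no policy has expected revenue above $\mathrm{OPT}$. Since $p\cdot D(p)\le\|D(p)\|_1$, we have $\mathrm{OPT}\le dB$.

## 4 An algorithm for arbitrary valuations

### 4.1 Supply curves and Lagrange functions

A *supply curve* has an offset $z\in[-1,1]^d$ and a slope $\kappa\in(0,1]$. It is the map $p\mapsto\kappa(p-z)$. Its *equilibrium* is

$$p^*=\arg\min_{p\ge0}\ U(p)+\tfrac\kappa2\|p-z\|^2,\qquad x^*=\kappa(p^*-z). \tag{2}$$

The objective in (2) is the Lagrangian dual of maximizing welfare minus a fictitious production cost $z\cdot y+\|y\|^2/(2\kappa)$.

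**Lemma 4.1.** *The equilibrium is a demand pair, with $p^*\in[0,1]^d$ and $x^*\in[0,2\kappa]^d$.*

*Proof.* The minimizer exists and is unique by strong convexity. Lowering a coordinate above $1$ to $1$ preserves $U$ and decreases the quadratic term. So $p^*\le\mathbf 1$, and hence $x^*\le2\kappa\mathbf 1$.

Fix $q\ge0$. Compare the objective at $p^*$ and at $p^*+s(q-p^*)$, use convexity of $U$, and let $s\downarrow0$. This gives $U(q)-U(p^*)+x^*\cdot(q-p^*)\ge0$, so $(p^*,x^*)$ is a demand pair. Taking $q=p^*+e_i$ gives $x_i^*\ge0$, because $U$ is nonincreasing. ∎

We use a finite family of curves. Let $k=\lfloor B^{1/(d+2)}\rfloor$.

- The offsets are the centers of the $k^d$ equal cubes that tile $[-1,1]^d$.
- The slopes are $2^{-h}$ for $h=0,1,\dots,\lceil\log_2(T/B)\rceil$. A slope is a guess, on an exponential scale, for the rate of sales.

Index the curves by $j\in[J]$, where $J\le B^{d/(d+2)}(2+\log_2T)$.

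We add an artificial resource, numbered $0$, that limits the use of large slopes. The reward and consumption of curve $j$ are

$$r_j=p_j^*\cdot x_j^*,\qquad c_j=\big(\tfrac{\kappa_j}{3d};\ x_j^*\big)\in\mathbb R^{1+d}.$$

The dual player's domain and the Lagrange function are

$$\Lambda=\{\lambda\in\mathbb R_{\ge0}^{1+d}:\|\lambda\|_1\le d\},\qquad \mathcal L(j,\lambda)=r_j+\lambda\cdot(\rho\mathbf 1-c_j).$$

The next lemma says that this finite game loses little against unrestricted prices.

**Lemma 4.2.** *For every $\lambda\in\Lambda$,*

$$\max_{j}\mathcal L(j,\lambda)\ge \mathrm{OPT}/T-9d^{5/2}\rho/k .$$

*Proof.* Draw $p'$ from a feasible distribution, and let $(p,x)=(p'\wedge\mathbf 1,D(p'))$. Let $\kappa$ be the smallest available slope with $\kappa\ge\|x\|_\infty$. The smallest slope overall is at most $\rho$, so $\kappa\le2\|x\|_1+\rho$. Therefore

$$\mathbb E[\kappa]\le3d\rho. \tag{3}$$

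The point $z^\circ=p-x/\kappa$ lies in $[-1,1]^d$. Let $j$ be the curve with slope $\kappa$ whose offset $z$ is nearest to $z^\circ$. Put $a=p-p_j^*$ and $b=(x_j^*-x)/\kappa$. Then $a+b=z^\circ-z$, and $a\cdot b\ge0$ by (1). Hence

$$\|a\|^2+\|b\|^2\le\|z^\circ-z\|^2\le d/k^2 .$$

Since $\|p_j^*\|\le\sqrt d$ and $\|x\|\le\kappa\sqrt d$, it follows that

$$r_j\ge p\cdot x-2d\kappa/k,\qquad x_j^*\le x+(\kappa\sqrt d/k)\mathbf 1 .$$

Now take expectations in $\mathcal L(j,\lambda)$. The term for resource $0$ is nonnegative by (3). For the other resources, use $\mathbb E[x]\le\rho\mathbf 1$ and $\|\lambda\|_1\le d$. We obtain

$$\mathbb E[\mathcal L(j,\lambda)]\ge\mathbb E[p\cdot x]-3d^{3/2}\,\mathbb E[\kappa]/k .$$

Apply (3), and take the supremum over feasible distributions. ∎

### 4.2 Our algorithm: two nested Lagrangian games

Fix a failure probability $\delta\in(0,1)$, and let $L=1+\ln(JT/\delta)$. Each curve $j$ keeps a vector $Q_j\ge0$ and a scalar $m_j$. These determine its current price $p_j$, its estimates, and its exploration bonus:

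$$p_j=\frac{Q_j}{m_j},\qquad \hat x_j=\kappa_j(p_j-z_j),\qquad \hat r_j=p_j\cdot\hat x_j,$$

$$\hat c_j=\big(\tfrac{\kappa_j}{3d};\ \hat x_j\big),\qquad \beta_j=65\,d^{3/2}\kappa_j\sqrt{L/m_j}.$$

> **Algorithm 1.** Set $\lambda_1=0$, and set $Q_j=0$ and $m_j=L$ for all $j$. In each round $t$:
>
> 1. If some product has less than one unit left, or if $\sum_{s<t}\kappa_{j_s}\ge3dB$, stop selling for good.
> 2. *(Primal player.)* Choose a curve $j=j_t$ that maximizes $\hat r_j-\lambda_t\cdot\hat c_j+\beta_j$.
> 3. Post the prices $p_j$, and observe the purchased bundle $x$.
> 4. *(Dual player.)* Let $\lambda_{t+1}$ be the Euclidean projection of $\lambda_t+(\hat c_j-\rho\mathbf 1)/\sqrt B$ onto $\Lambda$.
> 5. *(Inner game.)* Update $Q_j\leftarrow[Q_j+x+\kappa_jz_j]_+$ and $m_j\leftarrow m_j+\kappa_j$.

Step 5 is equivalent to $p_j\leftarrow[p_j+(x-\hat x_j)/m_j]_+$, with the updated $m_j$. So a curve raises a price when demand exceeds its supply, and lowers it otherwise. This is a stochastic gradient step on (2).

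**Remark.** A curve improves only while it is played, so an untried curve may look poor. For this reason, the primal player uses optimism in place of an adversarial bandit algorithm.

### 4.3 Performance guarantees

**Theorem 4.3.** *Consider any bundle set and any distribution over valuations that satisfy (N). Algorithm 1 respects the supply constraints. With probability at least $1-\delta$,*

$$\mathrm{OPT}-\mathrm{REW}\le O\big(d^3\,B^{(d+1)/(d+2)}\log(2T/\delta)\big).$$

Taking $\delta=1/(2T)$ gives the bound on expected regret stated in the Introduction. The supply constraints hold by Step 1. The rest of this section proves the regret bound.

**A single curve.** Fix a curve $(z,\kappa)$, and suppose it is played repeatedly. Let $p_n$ and $x_n$ be the price and the purchase at its $n$-th play. Then

$$m_n=L+\kappa n,\qquad Q_n=[Q_{n-1}+x_n+\kappa z]_+,\qquad p_{n+1}=Q_n/m_n .$$

We first record two deterministic bounds:

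$$p_n\in[0,2]^d,\qquad \sum_{s\le n}x_s\le3m_n\mathbf 1. \tag{4}$$

To prove them, we show $Q_{n,i}\le m_n+1$ by induction. If $p_{n,i}\le1$, then $Q_{n,i}\le m_{n-1}+1+\kappa$. If $p_{n,i}>1$, then $x_{n,i}=0$, so the coordinate grows by at most $\kappa$. Thus $Q_n\le2m_n\mathbf 1$. The second bound follows from $\sum_{s\le n}x_s\le Q_n-\kappa nz$.

Since $m_s\le2m_{s-1}$, comparison with an integral also gives

$$\sum_{s\le n}\frac{\kappa}{\sqrt{m_s}}\le2\sqrt{m_n},\qquad \sum_{s\le n}\frac{\kappa}{\sqrt{m_{s-1}}}\le3\sqrt{m_n}. \tag{5}$$

Define $W_n=Q_n-m_np^*=m_n(p_{n+1}-p^*)$.

**Lemma 4.4.** *For each $n\ge0$, with probability at least $1-e^{-L}$,*

$$\|W_n\|\le13\sqrt{dLm_n}. \tag{6}$$

*Proof.* Let $g_s=x_s-x^*$. Before taking the positive part, the update changes $W_{s-1}$ to $W_{s-1}+g_s$. Projection onto the nonnegative orthant does not increase the distance to $m_sp^*$. Hence

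$$\|W_s\|^2\le\|W_{s-1}\|^2+2W_{s-1}\cdot g_s+\|g_s\|^2. \tag{7}$$

By (1) and Lemma 4.1, the middle term has nonpositive conditional mean:

$$\mathbb E[W_{s-1}\cdot g_s\mid\text{past}]=m_{s-1}(p_s-p^*)\cdot(D(p_s)-x^*)\le0 .$$

Write $m=m_n$ and $A=\sqrt{dLm}$. We have $\|g_s\|\le2\sqrt d$ and $\|W_0\|^2\le dL^2\le A^2$. Since $x_s$ and $x^*$ are nonnegative, $\|g_s\|^2\le\|x_s\|_1+4d\kappa^2$. So (4) gives $\sum_{s\le n}\|g_s\|^2\le7dm\le7A^2$.

Set

$$w=13A,\qquad \theta=\frac1{4w}\sqrt{\frac L{dm}},\qquad \xi_s=\theta\,(W_{s-1}\cdot g_s)\,\mathbb 1\{\|W_{s-1}\|\le w\}.$$

Then $|\xi_s|\le1/2$, because $L\le m$. By Lemma A.1, with probability at least $1-e^{-L}$, every $\ell\le n$ satisfies

$$\frac1\theta\sum_{s\le\ell}\xi_s\le\theta w^2\cdot7dm+\frac L\theta=\Big(\frac74+4\Big)wA\le6wA .$$

On this event, we show $\|W_\ell\|\le w$ by induction on $\ell$. The case $\ell=0$ is clear. If the claim holds before $\ell$, then summing (7) gives

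$$\|W_\ell\|^2\le8A^2+12wA=164A^2\le w^2 .\qquad∎$$

Demand need not be continuous, so convergence of prices does not by itself control sales or revenue. The next lemma obtains both from the form of the update.

**Lemma 4.5.** *Suppose (6) holds at all indices up to $n$. Then*

$$\sum_{s\le n}x_s\le nx^*+14\sqrt{dLm_n}\,\mathbf 1,\qquad \sum_{s\le n}p_s\cdot x_s\ge n\,p^*\cdot x^*-200\,d^{3/2}\sqrt{Lm_n}.$$

*Proof.* Write $Q_s=Q_{s-1}+x_s+\kappa z+\mu_s$. Here $0\le\mu_s\le\kappa\mathbf 1$, and $\mu_{s,i}>0$ only if $Q_{s,i}=0$. Summing over $s$,

$$\sum_{s\le n}x_s=nx^*+W_n+Lp^*-\sum_{s\le n}\mu_s. \tag{8}$$

This proves the first claim.

If $Q_{s,i}=0$, then $p_i^*=|W_{s,i}|/m_s$. Therefore

$$p^*\cdot\mu_s\le\kappa\|W_s\|_1/m_s\le13d\kappa\sqrt{L/m_s}.$$

Take the inner product of (8) with $p^*$, and use (5) and (6):

$$p^*\cdot\sum_{s\le n}x_s\ge n\,p^*\cdot x^*-39d\sqrt{Lm_n}.$$

It remains to replace $p^*$ by the posted prices. By (6),

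$$\sum_{s\le n}|(p_s-p^*)\cdot x_s|\le13\sqrt{dL}\,\sum_{s\le n}\frac{\|x_s\|_1}{\sqrt{m_{s-1}}}.$$

By (4), the $s$-th partial sum of the norms $\|x_s\|_1$ is at most $3d(L+\kappa s)$. The weights $1/\sqrt{m_{s-1}}$ decrease. So summation by parts and (5) bound the last sum by $3d(\sqrt L+3\sqrt{m_n})\le12d\sqrt{m_n}$. The total loss is at most $(39d+156d^{3/2})\sqrt{Lm_n}$. ∎

**The clean event.** A curve is selected before the buyer arrives. We may therefore give each curve its own independent sequence of buyers. By Lemma 4.4 and a union bound, (6) holds for all curves and all $n\le T$ with probability at least $1-\delta$. We condition on this *clean event*.

Let $\tau$ be the number of rounds played. A subscript $t$ now refers to curve $j_t$ at the start of round $t$. By Step 1, $\sum_{t\le\tau}\kappa_t\le3dB+1$. Using the final values of $m_j$, define

$$E=\sum_j\sqrt{Lm_j},\qquad \mathrm{reg}=d^{5/2}\big(B/k+\sqrt B+E\big).$$

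By the Cauchy–Schwarz inequality,

$$E\le\sqrt{JL\,(JL+3dB+1)}=O\big(JL+\sqrt{dJLB}\big). \tag{9}$$

At all times, $\|p_j-p_j^*\|\le13\sqrt{dL/m_j}$. Moreover,

$$\hat r_j-r_j=\kappa_j(p_j-p_j^*)\cdot(p_j+p_j^*-z_j),\qquad \hat x_j-x_j^*=\kappa_j(p_j-p_j^*),$$

and $\|p_j+p_j^*-z_j\|\le4\sqrt d$. Consequently,

$$|\hat r_j-r_j|+d\,\|\hat c_j-c_j\|_\infty\le\beta_j. \tag{10}$$

Finally, (5) gives $\sum_{t\le\tau}\beta_t\le195\,d^{3/2}E$.

**Crux of the proof.** We bound the total estimated payoff of the outer game,

$$P=\sum_{t\le\tau}\big[\hat r_t+\lambda_t\cdot(\rho\mathbf 1-\hat c_t)\big],$$

from both sides.

By (10) and Step 2, the $t$-th term is at least $\max_j\mathcal L(j,\lambda_t)-\beta_t$. Lemma 4.2 then gives the primal inequality

$$P\ge\tfrac\tau T\,\mathrm{OPT}-O(\mathrm{reg}).$$

By (4), every coordinate of $\hat c_t$ has absolute value at most $3\kappa_t$. Hence

$$\sum_{t\le\tau}\|\rho\mathbf 1-\hat c_t\|^2\le(d+1)\sum_{t\le\tau}(18\kappa_t+2\rho)=O(d^2B).$$

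Lemma A.2 gives the dual inequality: for every $\lambda\in\Lambda$,

$$P\le\sum_{t\le\tau}\hat r_t+\lambda\cdot\Big(\tau\rho\mathbf 1-\sum_{t\le\tau}\hat c_t\Big)+O(d^2\sqrt B).$$

Combining the two, every $\lambda\in\Lambda$ satisfies

$$\sum_{t\le\tau}\hat r_t\ge\tfrac\tau T\,\mathrm{OPT}+\lambda\cdot\Big(\sum_{t\le\tau}\hat c_t-\tau\rho\mathbf 1\Big)-O(\mathrm{reg}). \tag{11}$$

*Case 1: $\tau=T$.* Taking $\lambda=0$ gives $\sum_t\hat r_t\ge\mathrm{OPT}-O(\mathrm{reg})$.

*Case 2: the algorithm stops early.* We claim that some resource $i\in\{0,\dots,d\}$ has

$$\sum_{t\le\tau}\hat c_{t,i}\ge B-O(d^{3/2}E).$$

If the bound on slopes caused the stop, this holds for $i=0$. Otherwise, more than $B-1$ units of some product $i$ were sold. Then the claim follows by summing Lemma 4.5 over the curves and applying (10).

Take $\lambda=d\,e_i$ in (11). Since $dB\ge\mathrm{OPT}$,

$$\sum_{t\le\tau}\hat r_t\ge\tfrac\tau T\,\mathrm{OPT}+dB\big(1-\tfrac\tau T\big)-O(\mathrm{reg})\ge\mathrm{OPT}-O(\mathrm{reg}).$$

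**Wrapping up.** Lemma 4.5 and (10) give $\mathrm{REW}\ge\sum_t\hat r_t-O(d^{3/2}E)$. So the regret is $O(\mathrm{reg})$ in both cases.

Let $\ell=\log(2T/\delta)$. We have $L=O(\ell)$, $J=O(B^{d/(d+2)}\ell)$, and $k\ge B^{1/(d+2)}/2$. By (9),

$$\mathrm{reg}=O\big(d^3B^{(d+1)/(d+2)}\ell+d^3B^{d/(d+2)}\ell^2\big).$$

If $\ell\le B^{1/(d+2)}$, the first term dominates. Otherwise the theorem follows from $\mathrm{OPT}\le dB$. ∎

## 5 Extensions

### 5.1 The discretization error of a fixed grid

For a finite set $G$ of price vectors, define $\mathrm{OPT}(G)$ like $\mathrm{OPT}$, but with distributions supported on $G$. Lagrangian duality lets us compare the two benchmarks at one vector of shadow prices, where the right direction for rounding is known.

**Theorem 5.1.** *Let $0<\varepsilon\le(3d)^{-2}$. Let $G\subset[0,2]^d$ be a finite set such that every point of $[0,2]^d$ is within $\ell_\infty$-distance $\varepsilon$ of $G$. Then*

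$$\mathrm{OPT}(G)\ge\mathrm{OPT}-3d\sqrt\varepsilon\,B .$$

*Proof.* The set $G$ contains a vector with all prices above $1$, which sells nothing. By linear programming duality, some $\lambda\ge0$ satisfies

$$\mathrm{OPT}(G)/T=\rho\|\lambda\|_1+\max_{q\in G}\,(q-\lambda)\cdot D(q). \tag{12}$$

The maximum is nonnegative, and the left side is at most $d\rho$. So $\|\lambda\|_1\le d$.

Put $\eta=\sqrt\varepsilon$ and $\lambda'=\lambda+\eta\mathbf 1$. Fix a demand pair $(p,x)$ with $p\le\mathbf 1$ and $x\ge0$. The point $(1-\eta)p+\eta\lambda'$ lies in $[0,2]^d$. Hence some $q\in G$ has the form

$$q=(1-\eta)p+\eta\lambda'+e,\qquad \|e\|_\infty\le\eta^2 .$$

Let $y=D(q)$. By (1), $\eta(p-\lambda')\cdot(y-x)\ge e\cdot(y-x)$. Therefore

$$\begin{aligned}(q-\lambda')\cdot y&=(1-\eta)(p-\lambda')\cdot y+e\cdot y\\&\ge(1-\eta)(p-\lambda')\cdot x+\tfrac1\eta\,e\cdot y-\tfrac{1-\eta}\eta\,e\cdot x\\&\ge(1-\eta)(p-\lambda')\cdot x-\eta\|y\|_1-\eta\|x\|_1 .\end{aligned}$$

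Substituting $\lambda'=\lambda+\eta\mathbf 1$ gives

$$(q-\lambda)\cdot y\ge(1-\eta)(p-\lambda)\cdot x-2\eta\|x\|_1 .$$

Average over $(p,x)=(p'\wedge\mathbf 1,D(p'))$, with $p'$ drawn from a feasible distribution. Then take the supremum over such distributions. By (12),

$$\mathrm{OPT}(G)\ge(1-\eta)\,\mathrm{OPT}-2\eta dB\ge\mathrm{OPT}-3\eta dB .\qquad∎$$

**Remark.** Balancing this error against the BwK regret for $O(1/\varepsilon)^d$ arms gives exponent $(2d+1)/(2d+2)$. Supply curves are what improve it to $(d+1)/(d+2)$.

### 5.2 Unit-demand buyers

Now let $X=\{0,e_1,\dots,e_d\}$. A valuation is a vector $v\in[0,1]^d$, whose coordinates may be arbitrarily correlated. In this subsection, constants may depend on $d$.

**Theorem 5.2.** *For unit-demand buyers, every fixed $d$, and all $T\ge2$ and $B\in[1,T]$, some algorithm has expected regret $O(T^{3/4}\log^{d+1}T)$.*

*Proof.* Let $\varepsilon=(3dT)^{-2}$, and draw $\omega$ uniformly from $(0,\varepsilon)^d$. Set $G=(\omega+\varepsilon\mathbb Z^d)\cap[0,2]^d$. By Theorem 5.1, $\mathrm{OPT}(G)\ge\mathrm{OPT}-1$. We estimate $D$ on all of $G$, and then commit to one distribution over prices.

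**Demand as an orthant probability.** Fix a product $i$. Define a random vector $Y$ by $Y_i=v_i$ and $Y_j=v_i-v_j$ for $j\ne i$. For prices $p$, define thresholds $y_i=p_i$ and $y_j=p_i-p_j$.

As $p$ ranges over $\omega+\varepsilon\mathbb Z^d$, the thresholds range over a product lattice. Each $Y_j$ has only countably many atoms. So, almost surely over $\omega$, no lattice threshold is an atom. Hence $D_i(p)=\Pr[Y\ge y]$ for $p\in G$.

Conversely, we can test the event $\{Y\ge y\}$ for any lattice point $y$ with $y_i>0$. Post $p_i=\max_jy_j$, and $p_j=p_i-y_j\ge0$ for $j\ne i$. If $Y>y$ in every coordinate, then product $i$ is strictly best, because $Y_i\ge Y_j$ for all $j$. If product $i$ is weakly best, then $Y\ge y$. So a sale of $i$ coincides with the event almost surely.

**Learning all orthants.** In each coordinate, take $2^h$ consecutive lattice intervals, where $h=O(\log T)$. Start at $\omega_i$ in coordinate $i$, start below $-2$ in the others, and end above $2$. A *dyadic box* is a product of dyadic unions of these intervals. There are $H=(h+1)^d$ shapes of boxes, and the boxes of one shape are disjoint. Up to a null set, each orthant arising from $G$ is a disjoint union of at most $H$ dyadic boxes.

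The probability of a box is a signed sum of $2^d$ orthant probabilities. So $O(\gamma^{-2}\log T)$ rounds estimate it within $\gamma=T^{-1/4}$, with failure probability at most $T^{-2}$.

First estimate the largest box. Whenever an estimate is at least $2\gamma$, *expand* the box: estimate each of the at most $2d$ boxes obtained by halving one side. No box is estimated twice. Give every remaining box the estimate $0$.

Suppose all estimates are accurate. Each expanded box has probability at least $\gamma$, so at most $H/\gamma$ boxes are expanded. Each box of probability at least $3\gamma$ is reached, because all boxes containing it have probability at least $3\gamma$. Thus every box has error at most $3\gamma$.

Repeat this for every product. With probability $1-O(1/T)$, we obtain $\hat D$ such that

$$\|\hat D(p)-D(p)\|_\infty\le\eta:=3H\gamma\qquad\text{for all }p\in G,$$

within $N=O(H\gamma^{-3}\log T)$ rounds. Exploration is cut off after $N$ rounds in any case.

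**Committing.** Let

$$\Delta=N+2\eta T+\sqrt{T\ln(dT)}+1=O(T^{3/4}\log^{d+1}T).$$

If $B\le\Delta$, skip the exploration and sell nothing; the regret is at most $d\Delta$. Otherwise, explore as above. Then find a distribution on $G$ that maximizes $\mathbb E[p\cdot\hat D(p)]$ subject to

$$\mathbb E[\hat D(p)]\le\big((B-\Delta)/T+\eta\big)\mathbf 1 .$$

Draw prices independently from it, and stop if a product has less than one unit left.

The optimizer of $\mathrm{OPT}(G)$, mixed with probability $\Delta/B$ of selling nothing, satisfies this constraint. So the chosen distribution has true revenue at least $(1-\Delta/B)\mathrm{OPT}(G)/T-4d\eta$ per round. Its true demand for each product is at most $(B-\Delta)/T+2\eta$.

By Hoeffding's inequality, with probability $1-O(1/T)$ at most $B-1$ units of each product are sold, so we never stop early. The expected regret is therefore $O(\Delta)$. ∎

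This algorithm takes time $T^{O(d)}$. For $d\ge3$ and $B=\Omega(T)$, its exponent is smaller than the one in Theorem 4.3.

## 6 Lower bound

**Theorem 6.1.** *For every $d\ge1$ there is $c_d>0$ with the following property. For all $1\le B\le T$ and every algorithm, there is an instance with $X=[0,1]^d$ and continuous, concave, nondecreasing valuations such that*

$$\mathrm{OPT}-\mathbb E[\mathrm{REW}]\ge c_d\,B^{(d+1)/(d+2)} .$$

*Up to an additive $2d$, the same holds with $\mathrm{OPT}$ replaced by the expected revenue of the best fixed price vector, posted until some product has less than one unit left.*

We start from an instance whose revenue is flat on a cube of prices, and hide a small bump in one cell. In this section, constants depend only on $d$.

**Construction.** Let $a(s)=\min\{1,1/(4s)\}$ for $s\in[0,1]$, and $a(s)=0$ for $s>1$. Put $w(s)=\int_s^\infty a$.

A buyer is *active* with probability $\alpha=B/(2T)$. An inactive buyer has valuation $0$ and buys nothing. An active buyer has a type $\theta$, uniform on $\Theta=[1/4,3/4]^d$.

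Tile the price cube $[1/4,3/4]^d$ by $k^d$ cells of side $\varepsilon=1/(2k)$, where $k$ is chosen below. Let $\pi_j$ be the center of cell $j$. Fix two smooth functions:

- $\phi$, supported inside $(-1/2,1/2)^d$, with $\nabla\phi(0)=-e_1$;
- $\psi:\Theta\to[0,1]$, positive in the interior of $\Theta$ and zero on its boundary.

We specify buyers through their utility as a function of prices. In the base instance $\mathcal I_0$ and in the instance $\mathcal I_j$, respectively, this utility is

$$u^0_\theta(p)=\sum_i\theta_iw(p_i),\qquad u^j_\theta(p)=u^0_\theta(p)+\gamma\varepsilon^2\psi(\theta)\,\phi\Big(\frac{p-\pi_j}\varepsilon\Big).$$

Here $\gamma>0$ is a small constant. The function $u^0_\theta$ is convex, and its Hessian is at least $I/16$ in the interior of every cell. So $u^j_\theta$ is convex when $\gamma$ is small enough.

Let the demand $x$ be the negative gradient of the utility, with $-w'=a$. Outside cell $j$, both instances give $x_i=a(p_i)\theta_i$. Inside cell $j$, instance $\mathcal I_j$ gives

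$$x_i=a(p_i)\big(\theta_i+\psi(\theta)b_i\big),\qquad b_i=-\frac{\gamma\varepsilon}{a(p_i)}\,\partial_i\phi\Big(\frac{p-\pi_j}{\varepsilon}\Big). \tag{13}$$

We have $\|b\|=O(\gamma\varepsilon)$. Choose $\gamma$ so that $|\nabla\psi\cdot b|\le1/2$ always. Then $\theta\mapsto\theta+\psi(\theta)b$ is a bijection of $\Theta$. Indeed, for $b\neq0$ it is strictly increasing on each chord parallel to $b$, and it fixes the endpoints. In particular, $x\in[0,1]^d$.

**These are valid buyers.** For each utility function $u$ above, define

$$v(x)=\min_{q\in[0,1]^d}\,[u(q)+q\cdot x].$$

This valuation is continuous, concave and nondecreasing, and $v(0)=0$. Since $u(q)=u(q\wedge\mathbf 1)$, every bundle $x'$ and every $p\ge0$ satisfy

$$v(x')-p\cdot x'\le u(p)-\sum_i[p_i-1]_+\,x_i' .$$

The specified demand attains utility $u(p)$, by the subgradient inequality. It is therefore a best response, and (N) holds. Ties are broken in its favor.

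**Proof of Theorem 6.1.** We allow the algorithm unlimited supply, which can only help it.

*Revenue.* In $\mathcal I_0$, an active buyer pays at most $d/8$ in expectation, with equality throughout $[1/4,3/4]^d$. By (13), there are constants $c,C>0$ such that the expected payment of an active buyer in $\mathcal I_j$ is

- at least $d/8+c\varepsilon$ at the price $\pi_j$;
- at most $d/8+C\varepsilon$ inside cell $j$;
- at most $d/8$ outside cell $j$.

Posting $\pi_j$ is feasible, because $\alpha\le\rho$. Let $N_j$ count the rounds whose price is in cell $j$, assigning shared boundaries to one cell. The regret in $\mathcal I_j$ is at least

$$\alpha\varepsilon\,\big(cT-C\,\mathbb E_j[N_j]\big). \tag{14}$$

*Information.* Fix a price in cell $j$. Observing an active buyer is equivalent to observing $\theta$ in $\mathcal I_0$, and $\theta+\psi(\theta)b$ in $\mathcal I_j$. The Jacobian of this map is $1+\zeta$, where $\zeta=\nabla\psi(\theta)\cdot b$. Since $\psi$ vanishes on the boundary, $\mathbb E[\zeta]=0$. By a change of variables, the Kullback–Leibler divergence of the first observation from the second is

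$$\mathbb E[(1+\zeta)\ln(1+\zeta)]\le\mathbb E[\zeta+\zeta^2]=O(\varepsilon^2).$$

So a round in cell $j$ contributes divergence $O(\alpha\varepsilon^2)$, and any other round contributes none.

Choose $j$ with $\mathbb E_0[N_j]\le T/k^d$. By the chain rule, the divergence between the two laws of the history is $O(Bk^{-d-2})$. Pinsker's inequality gives

$$\mathbb E_j[N_j]\le T\Big(k^{-d}+O\big(\sqrt{Bk^{-d-2}}\big)\Big).$$

Take $k=\lceil C'B^{1/(d+2)}\rceil$ for a large enough constant $C'$. Then $\mathbb E_j[N_j]\le cT/(2C)$. By (14), the regret is at least $cB\varepsilon/4=\Omega(B^{(d+1)/(d+2)})$.

*The fixed-price benchmark.* With hard supply constraints, the price $\pi_j$ serves at least the first $\lfloor B\rfloor$ active buyers. The number $A$ of active buyers has mean $B/2$ and variance at most $B/2$. Since $[A-B]_+\le(A-B/2)^2/(2B)$, we have $\mathbb E[A-\lfloor B\rfloor]_+\le5/4$. Each lost buyer costs at most $d$. ∎

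## 7 Open questions

The minimax exponent for arbitrary valuations is $(d+1)/(d+2)$. Several narrower questions remain.

- For arbitrary valuations over $\{0,1\}^d$, the exponent lies between $2/3$ (Kleinberg and Leighton, 2003) and $(d+1)/(d+2)$. Is it bounded away from $1$ as $d$ grows, as it is for unit demand?
- For unit-demand buyers, is $3/4$ optimal? Can $T$ be replaced by $B$ in Theorem 5.2?
- Our inner game needs a fixed buyer distribution. What is the optimal regret for adversarial buyers and divisible goods, even with unlimited supply?

## A Standard tools

**Lemma A.1.** *Let $\xi_1,\xi_2,\dots$ be adapted random variables with $|\xi_s|\le1/2$ and nonpositive conditional means. With probability at least $1-e^{-L}$, every $\ell$ satisfies*

$$\sum_{s\le\ell}\xi_s\le\sum_{s\le\ell}\xi_s^2+L .$$

*Proof.* For $|\xi|\le1/2$, we have $e^{\xi-\xi^2}\le1+\xi$. So $\exp\big(\sum_{s\le\ell}(\xi_s-\xi_s^2)\big)$ is a nonnegative supermartingale starting at $1$. Apply the maximal inequality. ∎

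**Lemma A.2** (Zinkevich, 2003)**.** *Let $\Lambda$ be a closed convex set containing $\lambda_1=0$. Let $\lambda_{t+1}$ be the projection of $\lambda_t-\eta g_t$ onto $\Lambda$, for arbitrary vectors $g_t$ and a step size $\eta>0$. Then every $\tau$ and every $\lambda\in\Lambda$ satisfy*

$$\sum_{t\le\tau}(\lambda_t-\lambda)\cdot g_t\le\frac{\|\lambda\|^2}{2\eta}+\frac\eta2\sum_{t\le\tau}\|g_t\|^2 .$$

We apply this lemma with $g_t=\rho\mathbf 1-\hat c_t$ and $\eta=1/\sqrt B$.
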